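# On the $\mathbb L$-adic structure of the motive of the Quot scheme of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a coherent sheaf of positive rank on a smooth variety. We show that, for $n\ge2$, the $n$-th plethystic exponent of the motivic series of its Quot schemes of points is divisible by $\mathbb L^{\lceil\lambda n\rceil}$. The slope $\lambda$ is explicit, depends only on the rank and the dimension, and is optimal. We also sum the exponents and determine their dependence on the rank. The results hold in the image of $K_0(\mathrm{Var}_{\mathbb C})$ in the Grothendieck ring of stacks. For Hilbert schemes, the divisibility holds in $K_0(\mathrm{Var}_{\mathbb C})$ itself.

## 1. Introduction

Let $X$ be a smooth connected quasi-projective complex variety of dimension $d\ge2$, and let $E$ be a coherent sheaf on $X$ of generic rank $r\ge1$. Define classes $\Omega_{E,n}\in K_0(\mathrm{Var}_{\mathbb C})$ by
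$$\mathsf Z_E(t)=\sum_{n\ge0}[\mathrm{Quot}_X(E,n)]\,t^n=\mathrm{Exp}\Big(\sum_{n>0}\Omega_{E,n}t^n\Big).$$
For locally free $E$, Ricolfi [15], extending [2, 10], proved that $\Omega_{E,n}=[X]\,\Omega_{r,n}$. Here the $\Omega_{r,n}$ are the exponents of the series $\mathsf P_r(t)$ of punctual Quot schemes of $\mathscr O^{\oplus r}_{\mathbb A^d}$.

That theorem does not determine the $\Omega_{r,n}$. On surfaces they equal $[\mathbb P^{r-1}]\mathbb L^{r(n-1)}$, by Göttsche [8] and Mozgovoy [14]. For $d\ge3$ the punctual motives were computed in [9] for $n\le4$, and for $n\le8$ in rank one. Their limit as $d\to\infty$ with $n$ fixed was found in [1, 9]. This paper treats a fixed dimension and all $n$, and drops local freeness.

Let $K$ be the image of $K_0(\mathrm{Var}_{\mathbb C})$ in the Grothendieck ring of stacks, and let $\widehat K$ be its $\mathbb L$-adic completion. The Hodge–Deligne polynomial factors through $K$. Write $v$ for the $\mathbb L$-adic order, and set
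$$\lambda=\lambda(d,r)=\min_{0\le i\le d-1}\frac{r+\binom i2}{i+1}.$$
Thus $\lambda=1/2$ for $r=1$, while $\lambda=1$ for $r=2$, and $\lambda=(r+1)/3$ for $d=3$, $r\ge2$.

**Theorem A.** *For every $n\ge2$, the class $\Omega_{E,n}$ is divisible by $\mathbb L^{\lceil\lambda n\rceil}$ in $K$. Moreover,*
$$\sum_{n>0}\Omega_{E,n}=\frac{[X]}{1-\mathbb L}\quad\text{in }\widehat K.$$
*The same holds for the classes $\Omega_{r,n}$, with $[X]$ replaced by $1$.*

As a consequence, for $X$ such as $\mathbb P^d$, we obtain a closed formula for $[\mathrm{Quot}_X(E,n)]$ modulo $\mathbb L^{\lfloor n/2\rfloor+1}$, and modulo $\mathbb L^{n+1}$ if $r\ge2$. The formula does not involve $E$ (Corollary 3.4).

Our second result describes all ranks at once. Put $(t;\mathbb L)_s=\prod_{0\le i<s}(1-\mathbb L^it)$.

**Theorem B.** *There are classes $\omega_{m,n}\in\widehat K$, depending only on $d$, such that for $E$ locally free of any rank $r$,*
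$$\mathsf Z_E(t)=\mathrm{Exp}\Big([X]\sum_{m>0}[\mathbb P^{rm-1}]\sum_{n=m}^{dm}\omega_{m,n}t^n\Big).$$
*One has $\sum_n\omega_{1,n}t^n=t\,(t;\mathbb L)_{d-1}$, and*
$$\mathsf Z_E(t)\equiv\mathrm{Exp}\Big([X]\,\frac{t-\mathbb L^rt\,(t;\mathbb L)_{d-1}}{1-\mathbb L}\Big)\pmod{\mathbb L^{2r}}.$$

That the punctual motives are polynomials in $\mathbb L^r$ over the ring of stacks already follows from formulas of Huang and Jiang [13]. The essential new point is that no negative power of $\mathbb L$ occurs in the coefficients.

On surfaces the bound of Theorem A is attained at $n=2$, but $v(\Omega_{r,n})/n$ tends to $r$. In higher dimension, $\lambda$ is the exact asymptotic slope.

**Theorem C.** *If $d\ge3$, then $v(\Omega_{r,n})\le\lambda n+1$ for infinitely many $n$. Hence*
$$\liminf_{n\to\infty}\frac{v(\Omega_{r,n})}{n}=\lambda(d,r).$$
*In rank one, $\Omega_{1,n}$ is divisible by $\mathbb L^{\lceil n/2\rceil}$ already in $K_0(\mathrm{Var}_{\mathbb C})$ for $n\ge2$, and in $K$ one has*
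$$\Omega_{1,2k+1}\equiv(-\mathbb L)^{k+1}\pmod{\mathbb L^{k+2}}\qquad(k\ge1).$$

The proofs use Möbius inversion, in the manner of Hall [11], to replace surjections by arbitrary homomorphisms. This introduces the denominators $[\mathrm{GL}_m]$. The main step, Proposition 3.2, shows that their $\mathbb L$-part cancels. It is a motivic analogue of Solomon's divisibility theorem [17]. The device of treating one variable as an endomorphism and splitting it by Fitting's lemma comes from work on commuting matrices [5, 7, 12].

Varieties are reduced and quasi-projective over a field of characteristic zero, and may be reducible.

## 2. Motivic preliminaries

### 2.1. Rings of motives

For a variety $B$, let $K_B$ be the image of $K_0(\mathrm{Var}_B)$ in its localisation at $\mathbb L$ and at all $\mathbb L^i-1$. Set $\Lambda_B=K_B[(1-\mathbb L^i)^{-1}:i\ge1]$. Since $1-\mathbb L^i$ is a unit modulo $\mathbb L^k$, we have
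$$K_B/\mathbb L^k=\Lambda_B/\mathbb L^k=\widehat K_B/\mathbb L^k .$$
Thus divisibility by $\mathbb L^k$ means the same in the three rings. On $\Lambda_B[\mathbb L^{-1}]$ we put $v(a)=\sup\{k:a\in\mathbb L^k\Lambda_B\}$.

Divisibility by $\mathbb L^k$ in $K_B$ can be checked *pointwise*, that is, over the residue field of each scheme-theoretic point of $B$. Indeed, an identity at a generic point spreads to an open subset, and noetherian induction applies. We also use freely that a bijective morphism gives an equality of classes.

### 2.2. The motivic exponential

Fibrewise symmetric powers define operations $\sigma^k$ on $K_0(\mathrm{Var}_B)$, compatible with base change. The map
$$\mathrm{Exp}\Big(\sum_{n>0}a_nt^n\Big)=\prod_{n>0}\sum_{k\ge0}\sigma^k(a_n)t^{kn}$$
is an isomorphism onto the multiplicative group of series with constant term $1$. Its inverse is $\mathrm{Log}$. The same definition applies in several variables.

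Totaro's lemma [8, Lemma 4.4] gives $\sigma^k(\mathbb La)=\mathbb L^k\sigma^k(a)$. Hence, if $\mathrm{Exp}(\mathbb Lat)$ or $\mathrm{Exp}((\mathbb L^i-1)at)$ maps to $1$ in $K_B[[t]]$, so does $\mathrm{Exp}(at)$. Therefore $\mathrm{Exp}$ descends to $K_B$, and it extends continuously to $\widehat K_B$.

Fix a rational number $\lambda>0$. The *weight* of a term $at^n$ is $v(a)-\lambda n$. Let $\mathcal W_w$ be the group of series without constant term all of whose terms have weight at least $w$.

**Lemma 2.1.** *Let $w\ge0$.*

1. *Over $K_0(\mathrm{Var}_B)$, $K_B$ or $\widehat K_B$, one has $A\in\mathcal W_w$ if and only if $\mathrm{Exp}(A)\in1+\mathcal W_w$. In that case $\mathrm{Exp}(A)\equiv1+A$ modulo $\mathcal W_{2w}$.*
2. *The homomorphism $\sigma=\sum_k\sigma^k\colon\mathbb L\widehat K_B\to1+\mathbb L\widehat K_B$ is injective, and $\mathrm{Exp}(A)|_{t=1}=\sigma(A(1))$ for $A\in\mathcal W_0$.*

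*Proof.* If $at^n$ has weight at least $w$, then $\sigma^k(a)t^{kn}$ has weight at least $kw$. This gives the direct implication and the congruence in (1). The converse follows by induction on the degree in $t$. Part (2) follows from continuity and from $\sigma(a)\equiv1+a$ modulo $\mathbb L^{2v(a)}$. ∎

### 2.3. Unipotent actions

We use the following form of Rosenlicht's theorems [16, Thms. 2 and 10].

**(R)** *A variety with an action of a unipotent group $U$ is a finite disjoint union of $U$-stable strata of the following kind. Each contains a subvariety $\Sigma$ meeting each of its orbits once, and is isomorphic to $\Sigma\times\mathbb A^k$ through $(y,a)\mapsto u(y,a)y$, for some morphism $u\colon\Sigma\times\mathbb A^k\to U$.*

Indeed, a geometric quotient with a section exists generically. The generic orbit $U/U_y$ is an affine space, over which $U\to U/U_y$ has a section. One then spreads out and uses noetherian induction.

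For a $\mathrm{GL}_m$-variety $Y$ and an invariant constructible function $f\colon Y\to\mathbb Z[\mathbb L]$, write
$$\int_Yf=\frac1{[\mathrm{GL}_m]}\sum_c c\,[f^{-1}(c)],\qquad[\mathrm{GL}_m]=(-1)^m\mathbb L^{\binom m2}(\mathbb L;\mathbb L)_m.$$
Let $U\subset\mathrm{GL}_m$ be the unitriangular group, and $U_y$ the stabiliser of $y$ in $U$.

**Lemma 2.2.** *Let $Z\to Y$ be $\mathrm{GL}_m$-equivariant. If $v(f(y)[Z_y])\ge\dim U_y+k$ at every point $y\in Y$, then $v(\int_Zf)\ge k$.*

*Proof.* Over a stratum as in (R), equivariance identifies $Z$ with $Z|_\Sigma\times\mathbb A^{\binom m2-\dim U_y}$. By the pointwise criterion, the numerator of $\int_Zf$ is divisible by $\mathbb L^{\binom m2+k}$. ∎

## 3. The motive of the Quot scheme of a coherent sheaf

### 3.1. Reduction to a point

Let $P_{E,n}\to X$ be the part of $\mathrm{Quot}_X(E,n)$ lying over the small diagonal of $\mathrm{Sym}^nX$. Define relative classes by
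$$1+\sum_{n>0}[P_{E,n}\to X]\,t^n=\mathrm{Exp}\Big(\sum_{n>0}\Omega^{\rm rel}_{E,n}t^n\Big)\quad\text{in }K_0(\mathrm{Var}_X)[[t]].$$
The next statement is an instance of Bilu's motivic Euler products [4], in the plethystic form used in [3]. It does not need $X$ to be smooth. Compare [6] for locally free sheaves and isolated singularities.

**Proposition 3.1.** *The class $\Omega_{E,n}$ is the pushforward of $\Omega^{\rm rel}_{E,n}$ to a point.*

*Proof.* For a sequence $Y=(Y_n)_{n>0}$ of $X$-varieties, consider the varieties of finite subsets of $\coprod Y_n$ that inject into $X$, graded by total degree. Let $\mathrm{Conf}(Y)$ be the generating series of their classes.

Let $Y*Y'$ have terms $\coprod_{i+j=n}Y_i\times_XY'_j$, where $Y_0=Y'_0=X$. Let $S(A)$ consist of the graded pieces of the fibrewise symmetric product of $\coprod A_n$. Decomposing by support gives bijective morphisms, and hence
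$$\mathrm{Conf}(P_E)=\mathsf Z_E,\quad\mathrm{Conf}(Y*Y')=\mathrm{Conf}(Y)\mathrm{Conf}(Y'),\quad\mathrm{Conf}(S(A))=\mathrm{Exp}\Big(\sum[A_n]t^n\Big).$$

There are sequences $A,B$ with $P_E*S(B)\cong S(A)$. Indeed, in degree $n$ the two sides are $U_n\amalg B_n$ and $V_n\amalg A_n$, where $U_n,V_n$ involve only earlier choices. Take $B_n=V_n$ and $A_n=U_n$. Then $\Omega^{\rm rel}_{E,n}=[A_n]-[B_n]$, and applying $\mathrm{Conf}$ proves the claim. ∎

We may therefore work over a field $\kappa$ of characteristic zero, with $R=\kappa[[x_1,\dots,x_d]]$, maximal ideal $\mathfrak m$, and a finitely generated $R$-module $F$ of rank $r\ge0$. Let $\mathsf P_F(t)$ be the series of its punctual Quot schemes.

Let $C_m$ be the variety of $d$-tuples of commuting nilpotent $m\times m$ matrices. We view its points as modules $N$ of length $m$, extending scalars in $R$ and $F$ when necessary. We write $\hom$ for $\dim\mathrm{Hom}_R$.

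### 3.2. Cancellation of denominators

**Proposition 3.2.** *One has $\hom(F,N)\ge rm$ for all $N\in C_m$, and*
$$\int_{C_m}\mathbb L^{\hom(F,N)}\in\mathbb L^{rm}\Lambda_\kappa .$$

*Proof.* Transposition is an automorphism of $C_m$, and $\mathrm{Hom}_R(F,N^*)=(F\otimes_RN)^*$. So we may replace $\hom(F,N)$ by $\dim F\otimes_RN$.

*Step 1: separating a variable.* Write $R=S[[z]]$ with $z=x_d$. For an $S$-module $N$ of length $m$, the space $V=F\otimes_SN$ is a finitely generated $\kappa[[z]]$-module. Denote by $\zeta$ the action of $z$ on it, by $\rho(N)$ its rank, and by $\Phi(N)$ its torsion submodule. Each $\phi\in\mathrm{End}_S(N)$ acts on $V$ and commutes with $\zeta$. Put
$$\nu(N,\phi)=\rho(N)+\dim\ker\big(\zeta-\phi\mid\Phi(N)\big).$$

If $\phi$ is nilpotent, then $(N,\phi)$ is an $R$-module, and $F\otimes_R(N,\phi)$ is the cokernel of $\zeta-\phi$ on $V$. On the free module $V/\Phi(N)$ this operator has determinant $z^{\rho(N)}$. The snake lemma gives
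$$\dim F\otimes_R(N,\phi)=\nu(N,\phi)\ge\rho(N).\tag{3.1}$$

Now let $R'=\kappa((z))[[x_1,\dots,x_{d-1}]]$. The number $\rho(N)$ is the dimension of the tensor product over $R'$ of the rank $r$ module $F\otimes_RR'$ with $N\otimes_\kappa\kappa((z))$. Induction on $d$, starting from $d=0$, now gives $\rho(N)\ge rm$ and the first assertion.

*Step 2: constructibility.* Let $C'_m$ be the variety of $S$-module structures on $\kappa^m$. A presentation of $F$ presents the modules $V$ by a matrix over $\mathscr O(C'_m)[[z]]$. The loci where all minors of a given size vanish modulo $z^e$ are closed and decrease with $e$, so they stabilise. Hence $V$ has finitely many isomorphism types, on locally closed strata.

For $e$ large, $\Phi(N)$ is isomorphic to the image in $V/\zeta^eV$ of $\ker(\zeta^e\mid V/\zeta^{2e}V)$. So $\Phi$ is an equivariant vector bundle on each stratum.

*Step 3: Fitting's lemma.* Consider the integrals of $\mathbb L^\nu$ over pairs $(N,\phi)$ with $\phi$ arbitrary, nilpotent, or invertible. Let $\mathsf A(t)$, $\mathsf N(t)$ and $\mathsf I(t)$ be their generating series over $m$. Each pair splits uniquely into a nilpotent and an invertible part, and $\nu$ is additive. Therefore $\mathsf A=\mathsf N\cdot\mathsf I$. By (3.1), it suffices to show that the $m$-th coefficients of $\mathsf A$ and $\mathsf I$ lie in $\mathbb L^{rm}\Lambda_\kappa$.

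If $\phi$ is invertible, then $\nu=\rho$, because $\zeta$ is nilpotent on $\Phi(N)$. The fibre over $N\in C'_m$ is $\mathrm{Aut}_S(N)$, on which $U_N$ acts freely by translation. By (R) its class is divisible by $\mathbb L^{\dim U_N}$. Lemma 2.2 with $f=\mathbb L^\rho$ settles $\mathsf I$.

The $m$-th coefficient of $\mathsf A$ is $\int_Z\mathbb L^\rho$, where
$$Z=\{(N,\xi,\phi):\phi\xi=\zeta\xi\}\longrightarrow Y=\{(N,\xi):\xi\in\Phi(N)\}.$$
The fibre over $y=(N,\xi)$ is empty or an affine space under $\mathfrak a=\{\psi\in\mathrm{End}_S(N):\psi\xi=0\}$. Since $U_y\subset1+\mathfrak a$, Lemma 2.2 applies again. ∎

### 3.3. The local formula

Set $s(N)=\hom(\mathfrak m,N)-m$. For $m>0$,
$$d-1\le s(N)\le(d-1)m.\tag{3.2}$$
The upper bound holds because $\mathfrak m$ has $d$ generators. For the lower bound, $s(N)=\dim\mathrm{Ext}^1(\kappa,N)-\hom(\kappa,N)$ is the number of relations minus the number of generators in a minimal presentation of $N^*$. The maximal minors of that presentation generate an ideal of height $d$. By Macaulay's bound for determinantal ideals, this height is at most $s(N)+1$.

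Define
$$b_{m,j}=\int_{C_m}\mathbb L^{\hom(F,N)-rm+js(N)},\qquad\sum_jc_{m,j}t^j=\int_{C_m}\mathbb L^{\hom(F,N)-rm}\,(t;\mathbb L)_{s(N)}.$$
Proposition 3.2, applied to the module $F\oplus\mathfrak m^{\oplus j}$ of rank $r+j$, shows that $b_{m,j}\in\Lambda_\kappa$. By (3.2), $c_{m,j}=0$ for $j>(d-1)m$.

We identify $(t;\mathbb L)_\infty$ with the inverse of Euler's series $\sum_jt^j/(\mathbb L;\mathbb L)_j$. Over $\widehat K_\kappa$, the latter series equals $\mathrm{Exp}(t/(1-\mathbb L))$.

**Proposition 3.3.** *One has*
$$G(t):=(t;\mathbb L)_\infty\,\mathsf P_F(t)=\sum_{m,j\ge0}\mathbb L^{rm}c_{m,j}\,t^{m+j}.\tag{3.3}$$
*Moreover, with $b_{m,-1}=0$,*
$$v(c_{m,j})\ge\max\Big\{0,\tbinom j2-\tbinom m2\Big\},\qquad c_{m,j}\equiv b_{m,j}-b_{m,j-1}\pmod{\mathbb L}.\tag{3.4}$$

*Proof.* The pairs $(M,f)$ with $M\in C_n$ and $f\colon F\to M$ surjective form a $\mathrm{GL}_n$-torsor over the punctual Quot scheme. For arbitrary $f$, put $c=\dim M/(\mathfrak mM+\mathrm{im}f)$. The sum
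$$\sum_j(-1)^j\mathbb L^{\binom j2}[\mathrm{Gr}(j,c)]=(1;\mathbb L)_c$$
is $1$ if $f$ is surjective and $0$ otherwise. We may therefore count triples $(M,N,f)$ with $\mathfrak mM\subset N\subset M$ and $f\colon F\to N$, with multiplicity $(-1)^j\mathbb L^{\binom j2}$, where $j=\dim M/N$.

Let $m=n-j$. In a basis adapted to $N$, the matrices of $M$ are $\left(\begin{smallmatrix}x_i&B_i\\0&0\end{smallmatrix}\right)$ with $x_iB_k=x_kB_i$. So $(B_i)_i$ is an element of $\mathrm{Hom}(\mathfrak m,N)^j$. The stabiliser of $N$ in $\mathrm{GL}_n$ has class $[\mathrm{GL}_m][\mathrm{GL}_j]\mathbb L^{mj}$. It follows that
$$\mathsf P_F(t)=\sum_{m,j}\mathbb L^{rm}\frac{b_{m,j}}{(\mathbb L;\mathbb L)_j}t^{m+j}.$$
Since $(t;\mathbb L)_s=(t;\mathbb L)_\infty/(\mathbb L^st;\mathbb L)_\infty$, we also have
$$\sum_jc_{m,j}t^j=(t;\mathbb L)_\infty\sum_j\frac{b_{m,j}}{(\mathbb L;\mathbb L)_j}t^j .$$
This gives (3.3), the inequality $v(c_{m,j})\ge0$, and the congruence. For the remaining inequality, note that the coefficient of $t^j$ in $(t;\mathbb L)_s$ is divisible by $\mathbb L^{\binom j2}$, and that $\hom(F,N)\ge rm$. ∎

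### 3.4. Proofs of Theorems A and B

Let $r\ge1$ and $\lambda=\lambda(d,r)$. Put $w_i=r+\binom i2-\lambda(i+1)$, so that $w_i\ge0$ for $0\le i\le d-1$.

*Proof of Theorem A.* Let $m>0$ and $j\le(d-1)m$. Write $j=j_1+\dots+j_m$ with the $j_a$ as equal as possible. Then
$$\sum_a\tbinom{j_a}2=\sum_{m\le i<j}\lfloor i/m\rfloor,\qquad\max\Big\{0,\tbinom j2-\tbinom m2\Big\}=\sum_{m\le i<j}i .$$
By (3.4), the $(m,j)$ term of (3.3) has weight at least
$$\sum_{a=1}^mw_{j_a}+\sum_{m\le i<j}\big(i-\lfloor i/m\rfloor\big)\ \ge0.\tag{3.5}$$
Write $\mathrm{Log}\,\mathsf P_F=\sum\Omega_{F,n}t^n$. Lemma 2.1(1) gives
$$\mathrm{Log}\,G=\sum_{n>0}\Omega_{F,n}t^n-\frac t{1-\mathbb L}\in\mathcal W_0.\tag{3.6}$$
Thus $v(\Omega_{F,n})\ge\lambda n$ for $n\ge2$.

Since $d\ge2$, the bound (3.2) gives $(1;\mathbb L)_{s(N)}=0$ for $N\ne0$. Hence $G(1)=1$. By Lemma 2.1(2), the series (3.6) vanishes at $t=1$. Equivalently, for all $k\ge1$,
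$$\Omega_{F,1}+\dots+\Omega_{F,k}\equiv(1-\mathbb L)^{-1}\pmod{\mathbb L^{\lceil\lambda(k+1)\rceil}}.$$
Taking $F=R^r$ proves the statements on $\Omega_{r,n}$.

Now let $x\in X$ be any point, with residue field $\kappa$. The restriction of $\Omega^{\rm rel}_{E,n}$ to $x$ is $\Omega_{F,n}$, where $F$ is the completed stalk of $E_\kappa$ at the corresponding rational point of $X_\kappa$. This module has rank $r$. The divisibilities and congruences above therefore hold in $K_X$, by the pointwise criterion. Proposition 3.1 concludes the proof. ∎

*Proof of Theorem B.* For $F=R^r$, the $c_{m,j}$ do not depend on $r$. Define $\omega_{m,n}$ by
$$\sum_{m,j}c_{m,j}y^mt^{m+j}=\mathrm{Exp}\Big(\sum_{m,n}\frac{\omega_{m,n}}{\mathbb L-1}y^mt^n\Big)\quad\text{in }\widehat K[[y,t]].$$
Only monomials with $m\le n\le dm$ occur on the left, hence also on the right. By Totaro's lemma we may substitute $y=\mathbb L^r$. This yields, for all $r\ge0$,
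$$\sum_n\Omega_{r,n}t^n=\frac t{1-\mathbb L}+\sum_{m,n}\frac{\mathbb L^{rm}}{\mathbb L-1}\omega_{m,n}t^n.\tag{3.7}$$
The left side vanishes for $r=0$. Subtracting that case gives $\Omega_{r,n}=\sum_m[\mathbb P^{rm-1}]\omega_{m,n}$.

The variety $C_1$ is a point, at which $s=d-1$. This computes $\omega_{1,n}$. Finally, reduce (3.7) modulo $\mathbb L^{2r}$ and use $\Omega_{E,n}=[X]\Omega_{r,n}$ from [15]. ∎

### 3.5. Stabilisation

Let $\zeta_X(t)=\mathrm{Exp}([X]t)$ be Kapranov's zeta function. Put $\lambda_0=1/2$ if $r=1$, and $\lambda_0=1$ if $r\ge2$.

**Corollary 3.4.** *The coefficient of $t^n$ in $\mathsf Z_E(t)/\zeta_X(t)$ is divisible by $\mathbb L^{\lceil\lambda_0n\rceil}$ in $K$, and the value of this series at $t=1$ is $\prod_{i\ge1}\zeta_X(\mathbb L^i)$. If $[X]\equiv1$ modulo $\mathbb L$, then*
$$[\mathrm{Quot}_X(E,n)]\equiv\big((1-t)\zeta_X(t)\big)\big|_{t=1}\prod_{i\ge1}\zeta_X(\mathbb L^i)\pmod{\mathbb L^{\lceil\lambda_0(n+1)\rceil}}.$$

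*Proof.* We have $\lambda_0=\min\{\lambda,1\}$ and $\Omega_{E,1}=[\mathbb P(E)]\equiv[X]$ modulo $\mathbb L$. Apply Theorem A and Lemma 2.1, with slope $\lambda_0$, to $\mathsf Z_E/\zeta_X$ and to $(1-t)\mathsf Z_E$. The partial sums of the coefficients of the latter series are the classes $[\mathrm{Quot}_X(E,n)]$. ∎

**Example 3.5.** For $X=\mathbb P^3$ the limit is
$$1+2\mathbb L+6\mathbb L^2+14\mathbb L^3+32\mathbb L^4+66\mathbb L^5+\cdots.$$
The classes of $\mathrm{Hilb}^8(\mathbb P^3)$ and of $\mathrm{Quot}_{\mathbb P^3}(\mathscr O^{\oplus3},4)$ are computed in [9]. Both agree with this series modulo $\mathbb L^5$, as predicted. The second continues with $60\mathbb L^5$.

## 4. Calculations: dimension at least three

In this section $d\ge3$, $\kappa=\mathbb C$ and $F=R^r$. Propositions 4.2, 4.3 and 4.4 together prove Theorem C. Evaluating the Hodge–Deligne polynomial at $(0,0)$ shows that $\mathbb Z\to K/\mathbb L$ is injective. Hence $v$ restricts to the usual order on $\mathbb Z[[\mathbb L]]$.

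### 4.1. A vanishing lemma

**Lemma 4.1.** *If $m\ge2$ and $j\ge\max\{1,m-2\}$, then $\mathbb L$ divides $b_{m,j}$. Consequently, $\mathbb L$ divides $c_{m,m}$ for $m\ge2$ and $c_{m,m-1}$ for $m\ge3$.*

*Proof.* The second assertion follows from the first and (3.4). Put $\ell=\lfloor m/2\rfloor$ and $k=m-1-\ell$, and let
$$p(T)=T^{j-\ell+1}\prod_{a=2}^\ell(T-\mathbb L^a).$$
Since $p(T)\equiv T^j$ modulo $\mathbb L$ and all $b_{m,i}$ lie in $\Lambda_{\mathbb C}$, we have $b_{m,j}\equiv\int_{C_m}p(\mathbb L^{s})$. As $s\ge2$, only modules with $s>\ell$ contribute. For these,
$$v(p(\mathbb L^s))=\tbinom{\ell+1}2-1+(j-\ell+1)s .$$

Let $\beta$ be the dimension of the socle of $N$. Then $3\beta\le d\beta\le\hom(\mathfrak m,N)=m+s<3s$, so $\beta<s$.

The image of $U_N$ in $\mathrm{GL}(\mathrm{soc}\,N)$ has dimension at most $\binom\beta2$. The kernel lies in $1+\mathrm{Hom}(N/\mathrm{soc}\,N,N)$, which has dimension at most $\beta(m-\beta)$. Thus
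$$\dim U_N\le\sum_{i=1}^\beta(m-i)\le k\beta+\tbinom{\ell+1}2 ,$$
and therefore
$$v(p(\mathbb L^s))-\dim U_N\ge(j-m+2)s+k(s-\beta)-1 .$$
By Lemma 2.2, the locus where the left side is positive contributes a multiple of $\mathbb L$.

On the remaining locus we must have $j=m-2$, $k=1$ and $s=\beta+1$, with equality in the bounds on $\dim U_N$. Together with $d\beta\le m+s$ and $s\ge d-1$, this forces $d=3$ and one of three cases.

*Case $m=3$, $s=2$, $\beta=1$.* Here $N^*$ is a complete intersection of length $3$, hence curvilinear. The integral of $1$ over this locus is $[\mathbb P^2]\mathbb L^2/(\mathbb L^2(\mathbb L-1))\in\Lambda_{\mathbb C}$. The integrand is $\mathbb L^2$, so the contribution is a multiple of $\mathbb L$.

*Case $m=3$, $s=3$, $\dim U_N=3$.* The $x_i$ commute with $U$, so they are multiples of the matrix unit $E_{13}$. The system $x_an_b=x_bn_a$, which cuts out $\mathrm{Hom}(\mathfrak m,N)$ in $N^3$, then has rank at most $2$. This gives $s\ge4$, a contradiction.

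*Case $m=4$, $s=3$, $\dim U_N=5$.* The Lie algebra of $U_N$ has codimension one in that of $U$. So it contains $E_{13}$, $E_{24}$, and a nonzero element $aE_{12}+bE_{34}$. Nilpotent matrices commuting with the first two lie in the upper right $2\times2$ block. Commuting with the third imposes two more linear conditions. After a linear change of variables we may thus assume $x_3=0$. The system $x_1n_2=x_2n_1$, $x_1n_3=x_2n_3=0$ has rank at most $4$. Again $s\ge4$, a contradiction. ∎

### 4.2. The exact slope

The terms of (3.3) with $m\le1$ add up to
$$G_1=1+\sum_{i=0}^{d-1}(-1)^{i+1}\mathbb L^{r+\binom i2}\gamma_i\,t^{i+1},\qquad\gamma_i=\frac{[\mathrm{Gr}(i,d-1)]}{1-\mathbb L}.$$
Each $\gamma_i\in\mathbb Z[[\mathbb L]]$ has constant term $1$ and a positive coefficient of $\mathbb L$.

**Proposition 4.2.** *If $r\ge2$, then $v(\Omega_{r,n})\le\lambda n+1$ for infinitely many $n$.*

*Proof.* Set $\epsilon=0$ if $r=2$, and $\epsilon=1$ if $r\ge3$. We first check that every term of (3.3) with $m\ge2$ has weight greater than $\epsilon$. From $\lambda\le(r+1)/3$ we get $w_0>\epsilon$, and also $w_1>0$ when $r\ge3$.

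- For $j<m$, the bound (3.5) is at least $w_0$.
- For $j=m$, Lemma 4.1 gives weight at least $1+mw_1$.
- For $j>m$, the bound (3.5) is at least $2$, unless $(m,j)=(2,3)$, where it is at least $1+w_1$.

By Lemma 2.1, $\mathrm{Log}\,G$ and $\mathrm{Log}\,G_1$ therefore agree up to terms of weight greater than $\epsilon$. Write $G_1=\prod(1-\mathbb L^at^n)^{-e_{a,n}}$ with $e_{a,n}\in\mathbb Z$ and $a\ge\lambda n$. It suffices to show that infinitely many $e_{a,n}$ with $a\le\lambda n+\epsilon$ are nonzero.

Suppose not. Put $\tau=\mathbb L^\lambda t$ and expand $G_1=\sum_w\mathbb L^wg_w(\tau)$, with $g_w\in\mathbb Z[\tau]$. Then $g_0$ is a finite product of integer powers of the $1-\tau^n$, so it is palindromic up to sign. If $r\ge3$, the coefficient $g_1/g_0$ of $\mathbb L$ in $G_1/g_0$ is moreover a polynomial.

The sequence $w_i$ has constant second difference $1$, and $w_0>0$. So, in the range $0\le i\le d-1$, there are two possibilities.

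*It vanishes at two indices $i,i+1$, with $i\ge1$.* This includes the case $r=2$. Then $g_0=1\pm(\tau^{i+1}-\tau^{i+2})$, which is not palindromic up to sign.

*It vanishes at a single index $i\ge1$.* Then $r\ge3$ and $g_0=1\pm\tau^{i+1}$. We have $w_{i-1}+w_{i+1}=1$ and $w_{i\pm2}=2w_{i\pm1}+1$. So the only index $k$ in the range for which $w_k=1$ is possible is $k=i-1$. Hence $g_1=\tau^i(a+b\tau)$, where $b\ne0$ comes from $\gamma_i$. This is not divisible by $g_0$.

Both possibilities are contradictory. ∎

**Proposition 4.3.** *For $k\ge1$ one has $\Omega_{1,2k+1}\equiv(-\mathbb L)^{k+1}$ modulo $\mathbb L^{k+2}$.*

*Proof.* Here $w_0=w_2=1/2$ and $w_1=0$. By (3.5) and Lemma 4.1, all terms with $m\ge2$ lie in $\mathcal W_1$, except possibly for $(m,j)=(2,1)$.

We have $[C_2]=1+[\mathbb P^1](\mathbb L^d-1)$, so $b_{2,0}\equiv-1$ modulo $\mathbb L$. By (3.4) and Lemma 4.1, $c_{2,1}\equiv1$. The $(2,1)$ term thus cancels the term $-\mathbb L^2t^3$ of $G_1$, and
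$$G\equiv1-\mathbb Lt+\mathbb Lt^2=(1+\mathbb Lt^2)\Big(1-\frac{\mathbb Lt}{1+\mathbb Lt^2}\Big)\pmod{\mathcal W_1}.$$
The last factor lies in $1+\mathcal W_{1/2}$. By Lemma 2.1,
$$\mathrm{Log}\,G\equiv\mathbb Lt^2-\mathbb L^2t^4-\frac{\mathbb Lt}{1+\mathbb Lt^2}\pmod{\mathcal W_1}.$$
Now compare the coefficients of $t^{2k+1}$ with (3.6). ∎

### 4.3. The Hilbert scheme without localisation

**Proposition 4.4.** *For $n\ge2$, the class $\Omega_{1,n}$ is divisible by $\mathbb L^{\lceil n/2\rceil}$ in $K_0(\mathrm{Var}_{\mathbb C})$.*

*Proof.* Write $R=S[[z]]$ and $\mathfrak n=\mathfrak m_SR$. Let $H_{b,m}$ be the variety of ideals $I$ of colength $b+m$ with $I+\mathfrak n=(z^b)+\mathfrak n$. We claim that:

(a) the class $[H_{b,m}]$ is independent of $b$ for $b\ge m$;

(b) the class $[H_{b,m}]$ is divisible by $\mathbb L^m$.

Granting this, the coefficient of $t^n$ in $(1-t)\mathsf P_1(t)$ is $\sum_{b+m=n}([H_{b,m}]-[H_{b-1,m}])$. By (a), only terms with $m\ge n/2$ survive. Then (b) and Lemma 2.1 prove the proposition.

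For (a), the ideal $J=I\cap\mathfrak n$ has colength $m$ in $\mathfrak n$. We have $I=J+(z^b+u)$ for a unique $u\in\mathfrak n/J$, subject only to the condition $\mathfrak n(z^b+u)\subset J$. If $b\ge m$, then $z^b\mathfrak n\subset J$, so this condition does not involve $b$.

For (b), we may assume $b\ge1$. The module $M=R/I$ is an $S$-module of length $b+m$ with an identification $M/\mathfrak m_SM=\mathbb C[z]/z^b$. The isomorphism classes of such objects are the orbits of the unipotent group $1+\mathfrak m_S\mathrm{Mat}_b(S/\mathfrak m_S^{b+m})$ on the variety of colength $m$ submodules of $\mathfrak m_S^{\oplus b}$. By (R), they are parameterised by a finite disjoint union $\Sigma$ of varieties carrying a family of such modules.

Fix $M\in\Sigma$ and set $\mathfrak a^i=\mathrm{Hom}_S(M,\mathfrak m_S^iM)$. The ideals giving rise to $M$ correspond to pairs $(\phi,e)\in\mathrm{End}_S(M)\times M$ lifting $(z,1)$, modulo the group $1+\mathfrak a^1$. If one such pair $(\phi_0,e_0)$ exists, they form the affine space $(\phi_0,e_0)+V^1$, where $V^i=\mathfrak a^i\oplus\mathfrak m_S^iM$.

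For $\psi\in\mathfrak a^i$, the element $1+\psi$ translates every pair by
$$\delta\psi=([\psi,\phi_0],\psi e_0)\quad\text{modulo }V^{i+1}.$$
The induced map $\delta\colon\mathfrak a^i/\mathfrak a^{i+1}\to V^i/V^{i+1}$ is injective, because the vectors $\phi_0^ke_0$ generate $M$ over $S$. Choose $L_i\subset V^i$ lifting a complement of its image. By induction on $i$, each orbit meets $(\phi_0,e_0)+\bigoplus L_i$ exactly once. This slice has dimension $\dim V^1-\dim\mathfrak a^1=m$.

These choices involve only linear algebra, so they can be made algebraically after stratifying $\Sigma$. Discarding the strata on which no pair exists, we obtain a bijective morphism $\Sigma\times\mathbb A^m\to H_{b,m}$. ∎

## 5. Two open problems

Apart from Proposition 4.4, our divisibility arguments cancel powers of $\mathbb L$, which is a zero divisor in $K_0(\mathrm{Var}_{\mathbb C})$. We have not been able to avoid this in general.

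**Question 5.1.** Does Theorem A hold in $K_0(\mathrm{Var}_{\mathbb C})$ and its $\mathbb L$-adic completion?

Smoothness cannot simply be omitted from the divisibility statement. At the node of a curve, the punctual Hilbert series is $(1-t+\mathbb Lt^2)/(1-t)^2$ (see [13]). All its exponents with $n\ge2$ are congruent to $\mathbb L$ modulo $\mathbb L^2$.

**Question 5.2.** If $X$ is normal of dimension at least two, does $v(\Omega_{E,n})$ still grow at least linearly in $n$?

## References

1. A. Aumonier, M. Graffeo, S. Monavari, R. Moschetti, A. T. Ricolfi, *Motivic and cohomological stabilisation of the Quot scheme of points*, arXiv:2601.20804.
2. M. Bagnarol, B. Fantechi, F. Perroni, *On the motive of Quot schemes of zero-dimensional quotients on a curve*, New York J. Math. 26 (2020).
3. M. Bertucci, S. Howe, *Equidistribution and arithmetic Λ-distributions*, arXiv:2505.24748.
4. M. Bilu, *Motivic Euler products and motivic height zeta functions*, arXiv:1802.06836.
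5. J. Bryan, A. Morrison, *Motivic classes of commuting varieties via power structures*, J. Algebraic Geom. 24 (2015).
6. B. Fantechi, A. T. Ricolfi, *On the stack of 0-dimensional coherent sheaves: motivic aspects*, arXiv:2403.07859.
7. W. Feit, N. J. Fine, *Pairs of commuting matrices over a finite field*, Duke Math. J. 27 (1960).
8. L. Göttsche, *On the motive of the Hilbert scheme of points on a surface*, Math. Res. Lett. 8 (2001).
9. M. Graffeo, S. Monavari, R. Moschetti, A. T. Ricolfi, *The motive of the Hilbert scheme of points in all dimensions*, arXiv:2406.14321.
10. S. M. Gusein-Zade, I. Luengo, A. Melle-Hernández, *Power structure over the Grothendieck ring of varieties and generating series of Hilbert schemes of points*, Michigan Math. J. 54 (2006).
11. P. Hall, *The Eulerian functions of a group*, Quart. J. Math. 7 (1936).
12. Y. Huang, *Commuting matrices via commuting endomorphisms*, arXiv:2404.19483.
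13. Y. Huang, R. Jiang, *Punctual Quot schemes and Cohen–Lenstra series of the cusp singularity*, arXiv:2305.06411.
14. S. Mozgovoy, *Motivic classes of Quot-schemes on surfaces*, arXiv:1911.07561.
15. A. T. Ricolfi, *On the motive of the Quot scheme of finite quotients of a locally free sheaf*, arXiv:1907.08123.
16. M. Rosenlicht, *Some basic theorems on algebraic groups*, Amer. J. Math. 78 (1956).
17. L. Solomon, *The solution of equations in groups*, Arch. Math. 20 (1969).
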